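\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Po}{Po}

\title[Random outerplanar graphs of all densities]{The giant component and 2-core in random outerplanar graphs of all densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the uniform random outerplanar graph $A(n,m)$ with $n$ labelled vertices and $m$ edges from the critical window at $m=n/2$ up to the maximum $m=2n-3$. Throughout the supercritical range we determine the limit law of the order of the giant component, and asymptotic formulas for the order of the 2-core, the excess, and the number of outerplanar graphs. One non-Gaussian law governs the giant component whenever $m-n/2\gg n^{2/3}$ and $m\leq n+o(n)$, and there is a second phase transition at $m=n+O\left(n^{3/5}\right)$. We also determine the number of chords in this range, which proves two conjectures of Kang and Missethan.
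\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Erd\H{o}s and R\'enyi \cite{ER} discovered that the uniform random graph $G(n,m)$ acquires a giant component when $m$ passes $n/2$. Bollob\'as \cite{Bol} and {\L}uczak \cite{Luc} located this transition in the window $m=n/2+O\left(n^{2/3}\right)$. The same window was found for random forests by {\L}uczak and Pittel \cite{LP}, for random planar graphs by Kang and {\L}uczak \cite{KL}, and for random graphs of bounded genus by Kang, Mo{\ss}hammer, and Spr\"ussel \cite{KMS}. The last two models have a second transition at $m=n+O\left(n^{3/5}\right)$. Their analysis reduces a graph to its kernel by suppressing vertices of degree two. This reduction fails for outerplanar graphs, because subdividing an edge can destroy outerplanarity.

Let $\mathcal{A}(n,m)$ be the set of outerplanar graphs on $\{1,\ldots,n\}$ with $m$ edges, and let $A(n,m)$ be a uniformly random element of it. We write $|G|$ for the number of vertices of a graph $G$, and $\ell(G)$ for its number of edges minus its number of vertices. The components of $G$, in order of non-increasing number of vertices, are $H_1,H_2,\ldots$. A component $H$ is \emph{complex} if $\ell(H)\geq1$. The \emph{excess} $ex(G)$ is the sum of $\ell(H)$ over the complex components, and $n_C(G)$ is the total number of vertices in their 2-cores. The symbols $o_p$, $O_p$, $\Theta_p$ refer to orders in probability, and whp means with probability tending to one. Kang and Missethan proved the following.

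\begin{thm}[\cite{KM}]\label{thm:KM}
Let $G=A(n,m)$ with $m=n/2+s$ and $s=o(n)$, and fix $i\geq 1$.
\begin{enumerate}
\item If $sn^{-2/3}\to-\infty$, then whp $H_i$ is a tree with $(1/2+o(1))\frac{n^2}{s^2}\log\frac{|s|^3}{n^2}$ vertices.
\item If $sn^{-2/3}$ converges, then $|H_i|=\Theta_p\left(n^{2/3}\right)$.
\item If $sn^{-2/3}\to\infty$, then $|H_1|=2s+O_p\left(n^{2/3}\right)$ and $|H_{i+1}|=\Theta_p\left(n^{2/3}\right)$, and whp $n_C(G)=\Theta\left(sn^{-1/3}\right)$ and $ex(G)=\Theta\left(sn^{-2/3}\right)$.
\end{enumerate}
\end{thm}

In case (iii) they also showed that whp $A(n,m)$ is a \emph{cactus graph}, that is, no edge lies in two cycles. They conjectured that the probability of this event stays away from $0$ and $1$ when $m=\alpha n$ with $1/2<\alpha<1$, and that it tends to $0$ when $m=n+o(n)$. They also predicted a second phase transition, which their method did not reach.

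Denser graphs have been studied by singularity analysis. Bodirsky, Gim\'enez, Kang, and Noy \cite{BGKN} counted outerplanar graphs with a free number of edges. The methods of Gim\'enez and Noy \cite{GN} and of Gim\'enez, Noy, and Ru\'e \cite{GNR} treat a fixed density $m/n\in(1,2)$. To our knowledge, the range between $m=n/2+o(n)$ and these densities has remained open. In this paper we close this gap, and we replace the orders of magnitude in Theorem \ref{thm:KM}(ii) and (iii) by limit laws and exact constants. In case (i), whp $G(n,m)$ is itself outerplanar, so nothing new happens there.

\subsection{Main results}
Let $\xi_1>\xi_2>\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity
\begin{equation}\label{eq:nu}
\nu(x):=\frac{e^{-3x/2}}{\sqrt8\,x^{5/2}}\sum_{b\geq0}\frac{(x^3/2)^{b/2}}{b!\,\Gamma\left(\frac{b+1}{2}\right)}.
\end{equation}
We shall see that $\nu(x)=O\left(x^{-5/2}\right)$. Hence the compensated sum
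\[
X:=\lim_{\delta\to0}\Big(\sum\nolimits_{\xi_i>\delta}\xi_i-\int_\delta^\infty x\nu(x)\dd x\Big)
\]
exists in probability. It is infinitely divisible with mean zero and infinite variance.

\begin{thm}\label{thm:main}
Let $G=A(n,m)$, where $m=n/2+s$, $s\gg n^{2/3}$, and $m\leq n+o(n)$. Let $k$ be the unique positive solution of
\begin{equation}\label{eq:k}
k=n-m+2s\left((4k)^{-2/3}+(12k)^{-1}\right).
\end{equation}
Then $k\to\infty$, and the following hold.
\begin{enumerate}
\item In the sense of finite-dimensional distributions,
\[
(4k)^{-2/3}\big(n-2k-|H_1|,\ |H_2|,\ |H_3|,\ldots\big)\xrightarrow{d}\big(X-\tfrac12,\ \xi_1,\ \xi_2,\ldots\big).
\]
\item We have $|H_1|=(2+o_p(1))s$ and
\[
n_C(G)=\big(2\sqrt3+o_p(1)\big)\,s\,(4k)^{-1/3},\qquad ex(G)=(2+o_p(1))\,s\,(4k)^{-2/3}.
\]
\end{enumerate}
\end{thm}

For $s=o(n)$ this says that $(2s-|H_1|)/(2n)^{2/3}$ converges in distribution to $X-1/2$, and that the constants for the core and the excess in Theorem \ref{thm:KM}(iii) are $2^{2/3}\sqrt3$ and $2^{1/3}$. In general, about $2k$ vertices lie outside the giant component. Solving \eqref{eq:k} exhibits the second phase transition:
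\[
k\sim\begin{cases}
n-m&\text{if } n-m\gg n^{3/5},\\
\beta n^{3/5}&\text{if } (m-n)n^{-3/5}\to\gamma\in\mathbb{R},\text{ where }(4\beta)^{-2/3}-\beta=\gamma,\\
\frac14\left(\frac{n}{m-n}\right)^{3/2}&\text{if } n^{3/5}\ll m-n\ll n.
\end{cases}
\]
The same point process describes the first critical window.

\begin{thm}\label{thm:window}
Let $G=A(n,m)$ with $m=n/2+(\gamma+o(1))n^{2/3}$ and $\gamma\in\mathbb{R}$. For every $\delta>0$, the numbers $(2n)^{-2/3}|H_i|$ that exceed $\delta$ converge in distribution to the points $\xi_i>\delta$ conditioned on $X=2^{1/3}\gamma+1/2$.
\end{thm}

We count bridges as blocks. Every other block $B$ of an outerplanar graph has a unique Hamiltonian cycle, and its remaining $\ell(B)$ edges are called \emph{chords}. An outerplanar graph is a cactus graph if and only if it has no chord. Hence the next theorem proves both conjectures of \cite{KM}.

\begin{thm}\label{thm:chords}
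In the setting of Theorem \ref{thm:main}, the number of chords of $G$ converges in distribution to $\Po(\chi)$ if $s/k\to\chi<\infty$, and it is $(1+o_p(1))s/k$ if $s/k\to\infty$. In particular,
\[
\PP\left[A(n,m)\text{ is a cactus graph}\right]\to
\begin{cases}
\exp\left(-\frac{2\alpha-1}{2-2\alpha}\right)&\text{if } m/n\to\alpha\in(1/2,1),\\
0&\text{if } m/n\to1.
\end{cases}
\]
\end{thm}

The remaining results need a parameter $y>0$. Put $g(x):=x^2/(1-x)$, and let $t,w\in(0,1)$ be the unique solution of
\begin{equation}\label{eq:tw}
w=t+yg(w),\qquad yg'(w)=\frac{2(1-t)}{2-t}.
\end{equation}
We define the following functions of $y$:
\begin{align*}
\rho&:=te^{-(t+w)/2},&\lambda&:=\frac{(w-t)(2-t)}{2t},&\kappa&:=\frac{4t-t^2-w^2}{4y},\\
\Lambda&:=\kappa+\frac12\int_0^wg(x)\dd x,&\sigma_1^2&:=1+\frac{y(2-t)^3}{t(1-w)^3},&\sigma_2^2&:=y\lambda'(y).
\end{align*}
Let $T\in(0,1)$ solve $Te^{-T}=\rho$. For each isomorphism type $H$ of connected outerplanar graph put
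\[
\mu(H):=\rho^{|H|}y^{\ell(H)}/|\Aut H|.
\]
The \emph{Boltzmann graph} $\Pi=\Pi_y$ has $\Po(\mu(H))$ components isomorphic to $H$, independently for all $H$.

\begin{thm}\label{thm:dense}
Let $G=A(n,m)$ with $m/n\to\alpha\in(1,2]$.
\begin{enumerate}
\item If $\alpha<2$, let $y$ be the unique solution of $\lambda(y)=\alpha-1$. Then the isomorphism type of $G-H_1$ converges in total variation to $\Pi_y$. Moreover, $n_C(G)=(1-T+o_p(1))n$ and $ex(G)=m-n+O_p(1)$.
\item If $\alpha=2$, then $G$ is connected with probability $1-O\left((2-m/n)^2\right)$. In that case $ex(G)=m-n$ and $n_C(G)\geq m-n+3=n-o(n)$.
\end{enumerate}
\end{thm}

Finally, a single formula counts outerplanar graphs in all these supercritical regimes, as long as $2n-m\to\infty$.

\begin{thm}\label{thm:count}
Let $m-n/2\gg n^{2/3}$ and $m\leq 2n-3$. There is a $y>0$ such that
\begin{equation}\label{eq:saddle}
N:=n-t/y>0\qquad\text{and}\qquad m-n=\lambda N-\kappa.
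\end{equation}
For any such $y$ put $\sigma^2:=N\sigma_2^2+1/(2y)$. If $2n-m\to\infty$, then
\begin{equation}\label{eq:count}
|\mathcal{A}(n,m)|=(1+o(1))\,\frac{t\,e^{\Lambda}}{2\pi\sigma_1\sigma N^{5/2}}\,\rho^{-n}y^{n-m-1}\,n!.
\end{equation}
If $m=2n-3-r$ with $r$ fixed, then $|\mathcal{A}(n,m)|\sim\frac{n!}{2n^2}\binom{m-1}{n-1}\frac{(7n/4)^r}{r!}$.
\end{thm}

For a fixed density in $(1,2)$, the count and the component structure are within reach of \cite{GN,GNR}, and we include them for completeness.

\section{Proof strategy}\label{sec:strategy}
We work with blocks instead of kernels or cores. Summing over isomorphism types of outerplanar blocks $B$ and of connected outerplanar graphs $H$, put
\[
\Phi(u,y):=\sum_B\frac{|B|\,u^{|B|-1}y^{\ell(B)+1}}{|\Aut B|},\qquad F(z,y):=\sum_H\frac{|H|\,z^{|H|}y^{\ell(H)+1}}{|\Aut H|}.
\]
Let $W(u,y)$ count edge-rooted dissections of polygons, including the single edge, where $u$ marks all vertices but one and $y$ marks inner faces. The classical decompositions (see \cite{BGKN}) read
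\begin{equation}\label{eq:gf}
W=u+yg(W),\qquad \Phi=\frac{u+W}{2},\qquad F=z\,e^{\Phi(F,y)}.
\end{equation}
Indeed, the first equation splits a dissection at its root face. The second holds because a block with a cycle has two oriented Hamiltonian cycles. The third holds because $\ell+1$ is additive over the blocks of a connected graph.

\begin{definition}
We use the following notation.
\begin{itemize}
\item $V:=|\Pi|$, $L:=\ell(\Pi)$, and $\cE:=\{V=n,\ L=m-n\}$.
\item $\mu(j,h)$ is the sum of $\mu(H)$ over all $H$ with $|H|=j$ and $\ell(H)=h$, and $\mu(j):=\sum_h\mu(j,h)$.
\item For a block $B$, put $\bb(B):=(|B|-1,\ell(B)+1)$ and $p(B):=|B|\,t^{|B|-1}y^{\ell(B)+1}/|\Aut B|$.
\item $\mathcal{B}_j$ is a multiset with $\Po(jp(B))$ copies of each block $B$, independently, and $S_j:=\sum_{B\in\mathcal{B}_j}\bb(B)$.
\item $\eps:=(y/2)^{1/3}$, and $\varphi_v$ is the centred normal density with variance $v$.
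\end{itemize}
\end{definition}

We shall check that $\sum_H\mu(H)=\Lambda$. Thus $\PP[\Pi\cong G]=e^{-\Lambda}\rho^{|G|}y^{\ell(G)}/|\Aut G|$ for every outerplanar graph $G$. So $\Pi$ conditioned on $\cE$ is distributed as the isomorphism type of $A(n,m)$, and
\begin{equation}\label{eq:PE}
|\mathcal{A}(n,m)|=n!\,e^{\Lambda}\rho^{-n}y^{n-m}\,\PP[\cE].
\end{equation}
We show that $\cE$ is realised by one component of order about $N$ together with an almost unconditioned copy of $\Pi$. Equation \eqref{eq:saddle} says that the number of edges is then correct on average.

The Boltzmann graph goes back to McDiarmid \cite{McD}, and the description of connected graphs by independent blocks is standard (see \cite{PSW}). The principle of one big jump is classical for sums with a fixed distribution \cite{AL,DDS}. It was applied to forests in \cite{LP} and to graphs with a prescribed number of components by Panagiotou and Ramzews \cite{PR}. For forests, analogues of Theorem \ref{thm:window} appear in \cite{CC,MY}. The difficulty here is that two quantities are prescribed, and that $y\to0$ in the whole range of Theorem \ref{thm:main}. The singularities of trees, cycles, and dissections then coalesce, so every estimate has to be uniform in $y$.

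By passing to subsequences we may assume that $y\to0$, $y\to y_0\in(0,\infty)$, or $y\to\infty$. In the first two cases we say that $y$ is \emph{bounded}. The letters $c$ and $C$ denote positive constants that do not depend on $n$. We often use the Mecke formula for Poisson processes, which for $\Pi$ states that
\[
\EE\sum\nolimits_{H\in\Pi}f(H,\Pi-H)=\sum\nolimits_H\mu(H)\,\EE f(H,\Pi),
\]
where the first sum runs over the components of $\Pi$.

\section{Uniform estimates: proof of Theorem \ref{thm:window}}\label{sec:estimates}
The lemmas of this section are proved in Section \ref{sec:aux}. The first three concern the parameters.

\begin{lem}\label{lem:par}
The system \eqref{eq:tw} has a unique solution, which is smooth in $y$, and $(t,y)$ is an interior point of the domain of convergence of $\Phi$. Moreover, the following hold.
\begin{enumerate}
\item We have $\sum_Bp(B)\bb(B)=(1,\lambda)$. The matrix $\Sigma:=\sum_Bp(B)\bb(B)^{\top}\bb(B)$ is positive definite, with $\Sigma_{11}=\sigma_1^2$ and $\det\Sigma=\sigma_1^2\sigma_2^2$. The map $\lambda\colon(0,\infty)\to(0,1)$ is an increasing bijection.
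\item We have $\sum_H\mu(H)=\Lambda$, $\EE V=t/y$, and $\EE L=-\kappa$.
\item As $y\to0$, we have $1-t=\eps+O(\eps^2)$, $\lambda=\eps^2+\eps^3/3+O(\eps^4)$, and each of $-\log(e\rho)$, $\frac12-y\kappa$, and $\frac12(1-T)^2$ equals $\frac32\eps^2+O(\eps^3)$.
\item As $y\to\infty$, we have $t\sim1/(4y)$, $w\sim2t$, $1-\lambda\sim\sigma_2^2\sim7t/2$, $\sigma_1^2\sim2/t^2$, and $\kappa,\Lambda=O(t^2)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:blocks}
Let $y\to0$, and map each block $B$ to $(\eps(|B|-1),\ell(B)+1)$. The image of $\eps^{-2}p$, restricted to blocks with a cycle, converges to $e^{-x}\dd x\otimes\delta_1$. The image of $y^{-1}p$, restricted to blocks with a chord, converges to $\frac12x^2e^{-x}\dd x\otimes\delta_2$. Both limits hold weakly and with all moments. In particular, $\sigma_1^2\to3$ and $\sigma_2^2\sim\frac23\eps^2$.
\end{lem}

\begin{lem}\label{lem:saddle}
Let $s=m-n/2\gg n^{2/3}$ and $m\leq2n-3$. Then \eqref{eq:saddle} has a solution, and any choice of solutions has the following properties.
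\begin{enumerate}
\item If $y$ is bounded, then $R:=\eps^2N\to\infty$.
\item If $y\to0$, then $m\leq n+o(n)$, $N\sim2s$, and $1/(2y)=k+O\left(k^{1/3}\right)$.
\item If $y\to y_0\in(0,\infty)$, then $m/n\to1+\lambda(y_0)\in(1,2)$.
\item If $y\to\infty$, then $2n-m\sim7tn/2=o(n)$.
\end{enumerate}
\end{lem}

The next lemma counts connected graphs.

\begin{lem}\label{lem:conn}
Let $y$ be bounded, and write $d:=h+1-\lambda j$.
\begin{enumerate}
\item We have $\mu(j,h)=\frac{t}{yj^2}\PP[S_j=(j-1,h+1)]$. The blocks of a uniformly random connected outerplanar graph with $j$ vertices and $j+h$ edges are distributed as $\mathcal{B}_j$ conditioned on $S_j=(j-1,h+1)$.
\item For all $j$ and $h$,
\[
\mu(j)\leq\frac{C}{yj^{5/2}},\qquad\mu(j,h)\leq\frac{C}{y\eps j^3}\min\Big\{1,\frac{\eps^2j}{d^2}\Big\}.
\]
\item If $\eps^2j\to\infty$, then uniformly in $x$ with $(j,\lambda j)+x\in\mathbb{Z}^2$, and uniformly in $h$,
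\begin{align*}
\PP[S_j=(j,\lambda j)+x]&=\frac{\exp\left(-x\Sigma^{-1}x^{\top}/(2j)\right)+o(1)}{2\pi j\sigma_1\sigma_2},\\
\mu(j,h)&=\frac{t}{\sqrt{2\pi}\,\sigma_1yj^{5/2}}\Big(\varphi_{j\sigma_2^2}(d)+o\big((\eps^2j)^{-1/2}\big)\Big).
\end{align*}
\item If $y\to0$ and $\eps^2j\to x\in(0,\infty)$, then $\mu(j)\sim\eps^2\nu(x)$.
\end{enumerate}
\end{lem}

For a graph $G$, let $G'$ be $G$ without its isolated vertices. Put $V':=|\Pi'|$ and $\Delta:=\ell(\Pi')-\EE\ell(\Pi')$. For $\delta\in(0,\infty]$, let $V_\delta$ and $L_\delta$ be the contributions to $V$ and $L$ of the components with at most $\delta\eps^{-2}$ vertices. Let $X_\delta$ be the compensated sum of the points $\xi_i\leq\delta$, so that $X_\infty=X$.

\begin{lem}\label{lem:Pi}
Let $y\to0$.
\begin{enumerate}
\item In $\Pi$, the expected excess is $O(1)$, the expected order of the 2-core is $O(1/\eps)$, and the expected number of chords is $o(1)$.
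\item The sequence $\Xi:=\eps^2\left(V'-\EE V',|H_1(\Pi')|,|H_2(\Pi')|,\ldots\right)$ converges in distribution to $(X,\xi_1,\xi_2,\ldots)$. Jointly with this, $\sqrt y\,\Delta$ converges to an independent centred normal variable with variance $1/2-1/e$.
\item For fixed $\delta>0$ and all $\theta_1,\theta_2\in[-\pi,\pi]$,
\[
\sum\nolimits_{j\leq\delta\eps^{-2}}\mu(j,-1)\big(1-\cos(j\theta_1-\theta_2)\big)\geq c\,\frac{|\theta_1|^{3/2}+\theta_2^2}{y}-C.
\]
\item For fixed $\delta\in(0,\infty]$, the variable $X_\delta$ has a bounded continuous density $f_\delta$, and $f_\infty>0$ everywhere. Uniformly in $a,b\in\mathbb{Z}$,
\[
\PP[V_\delta=a,L_\delta=b]=\eps^2\sqrt{2y}\Big(f_\delta\big(\eps^2(a-\EE V_\delta)\big)\,\varphi_1\big(\sqrt{2y}\,(b-\EE L_\delta)\big)+o(1)\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:window}]
Here we take $y=1/(2(n-m))$, so that $\eps^{-2}\sim(2n)^{2/3}$. Lemma \ref{lem:par} gives
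\[
m-n-\EE L=O(1/\eps)=o\big(y^{-1/2}\big),\qquad\eps^2(n-\EE V)\to x:=2^{1/3}\gamma+\tfrac12.
\]
Let $\Pi^>$ consist of the components with more than $\delta\eps^{-2}$ vertices. By Lemma \ref{lem:conn}(ii) and (iv), their rescaled orders converge to the points $\xi_i>\delta$, and $\eps^2(|\Pi^>|-\EE|\Pi^>|)$ converges jointly to $X-X_\delta$. Also $\EE|\ell(\Pi^>)|=O(1)$ by Lemmas \ref{lem:conn}(ii) and \ref{lem:Pi}(i). By Lemma \ref{lem:Pi}(iv), the ratio $\PP[\cE\mid\Pi^>]/\PP[\cE]$ is bounded and equals
\[
f_\delta\big(x-\eps^2(|\Pi^>|-\EE|\Pi^>|)\big)/f_\infty(x)+o_p(1).
\]
Hence, given $\cE$, the limit law of the rescaled orders has density $f_\delta(x-(X-X_\delta))/f_\infty(x)$ with respect to the law of the points $\xi_i>\delta$. This is their conditional law given $X=x$.
\end{proof}

\section{One large component}\label{sec:big}
The following proposition is the main step of the paper.

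\begin{prop}\label{prop:big}
Let $m-n/2\gg n^{2/3}$ and $G=A(n,m)$, and suppose that $y$ solves \eqref{eq:saddle} and is bounded.
\begin{enumerate}
\item We have $\PP[\cE]\sim q:=t/\left(2\pi y\sigma_1\sigma N^{5/2}\right)$.
\item We have $|H_1|=N+O_p(\eps^{-2})$ and $\ell(H_1)=\lambda|H_1|+O_p(\sqrt R)$.
\item For all sets $\mathcal{F}$ of isomorphism types, $\PP[(G-H_1)'\in\mathcal{F}]\leq C\,\PP[\Pi'\in\mathcal{F}]+o(1)$.
\item If $y\to0$, then $\eps^2\left(N-|H_1|,|H_2|,|H_3|,\ldots\right)\xrightarrow{d}(X,\xi_1,\xi_2,\ldots)$.
\item If $y\to y_0>0$, then the total variation distance between the isomorphism type of $G-H_1$ and $\Pi_y$ tends to $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a component \emph{large} if it has more than $N/5$ vertices, and let $K$ be the number of large components of $\Pi$. By Lemma \ref{lem:conn}(ii), $\EE K\leq CR^{-3/2}$. Since $\sigma_2\asymp\eps$, we have
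\begin{equation}\label{eq:sigma}
1/\sigma\asymp\min\big\{\sqrt y,R^{-1/2}\big\},\qquad q\asymp\eps^2R^{-5/2}/\sigma\geq c\,\eps^2\sqrt y\,R^{-3}.
\end{equation}

\emph{Step 1: there is a large component.}
Let $(\widetilde V,\widetilde L)$ be the contribution to $(V,L)$ of the components that are not large, and put $\eta:=5\log R/N$. Since $\EE\widetilde V\leq n-N$ and $e^x-1-x\leq x^2e^x$ for $x\geq0$,
\[
\log\EE e^{\eta(\widetilde V-n)}\leq-\eta N+\eta^2R\sum_{j\leq N/5}j^2\mu(j)\leq-5\log R+C\,\frac{\log^2R}{\sqrt R}.
\]
Let $\PP_\eta$ be the law tilted by $e^{\eta\widetilde V}$. Under $\PP_\eta$ the components still form a Poisson process, and no intensity has decreased. If $y\to0$, then Fourier inversion and Lemma \ref{lem:Pi}(iii) with $\delta=1$ show that $(\widetilde V,\widetilde L)$ takes each value with $\PP_\eta$-probability at most $C\eps^2\sqrt y$. If $y\to y_0$, this bound is trivial. Therefore
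\begin{equation}\label{eq:K0}
\PP[\cE,K=0]\leq\EE e^{\eta(\widetilde V-n)}\cdot\PP_\eta\big[\widetilde V=n,\widetilde L=m-n\big]\leq CR^{-5}\eps^2\sqrt y=o(q).
\end{equation}

\emph{Step 2: averaging over the isolated vertices.}
Let $\psi:=\mu(n-V,m-n-L)\one_{\{n-V>N/5\}}$. This is the total weight of the large components whose addition to $\Pi$ realises $\cE$. By the Mecke formula,
\begin{equation}\label{eq:mecke}
\PP[\cE,K=1,\Pi-H_1\in\cdot\,]=\EE[\psi;K=0,\Pi\in\cdot\,],\qquad\PP[\cE,K\geq2]\leq\EE[K\psi].
\end{equation}
The number $I$ of isolated vertices of $\Pi$ is independent of $\Pi'$ and is Poisson with mean $\iota:=\rho/y$. Fix $\Pi'$. When $I=i$, the added component has order $j_i=n-V'-i$. By \eqref{eq:saddle} and Lemma \ref{lem:par}(ii), its value of $d$ is
\[
d_i=(1+\lambda)(i-\iota)-\Delta+\lambda(V'-\EE V')+1.
\]
Put $\bar\mu:=t/\left(\sqrt{2\pi}\,\sigma_1yN^{5/2}\right)$, so that $q=\bar\mu\,\varphi_{\sigma^2}(0)$. Let $a_i:=\PP[I=i]$, and let $\bar\mu b_i$ be the value of $\psi$ when $I=i$. Then $\EE[\psi\mid\Pi']=\bar\mu\sum_ia_ib_i$. By Lemma \ref{lem:conn}(ii),
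\begin{equation}\label{eq:b}
0\leq b_i\leq CR^{-1/2}\min\left\{1,R/d_i^2\right\}.
\end{equation}
The $d_i$ are at least $1$ apart, so $\|b\|_1\leq C$ and $\|b\|_\infty\leq CR^{-1/2}$. Also $\|a\|_1=1$ and $\|a\|_\infty\leq C\sqrt y$. We use the inequality
\begin{equation}\label{eq:holder}
\Big|\sum\nolimits_ia_ib_i\Big|\leq\min\big\{\|a\|_\infty\|b\|_1,\ \|a\|_1\|b\|_\infty\big\},
\end{equation}
which holds for any two sequences. Restricting $b$ to $|d_i|>D\sqrt R$, where $D\geq1$, improves both of its norm bounds by a factor $O(1/D)$. With \eqref{eq:sigma} we obtain, for every $\Pi'$,
\begin{equation}\label{eq:bdd}
\EE[\psi\mid\Pi']\leq Cq,\qquad\EE\big[\psi;|d_I|>D\sqrt R\bigm|\Pi'\big]\leq Cq/D.
\end{equation}
As $K$ is determined by $\Pi'$, it follows that $\EE[K\psi]\leq Cq\,\EE K=o(q)$.

\emph{Step 3: the mean of $\psi$.}
Suppose first that $y\to y_0>0$. Then $V$ and $L$ are tight and $\sigma^2\sim N\sigma_2^2$. By Lemma \ref{lem:conn}(iii) and \eqref{eq:b}, the ratio $\psi/q$ is bounded and tends to $1$ in probability. Hence $\psi/q\to1$ in $L^1$.

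Now let $y\to0$, and put $J:=\{i:|i-\iota|\leq\eps^{-7/4}\}$. Note that $\sqrt\iota\ll\eps^{-7/4}\ll\eps^{-2}$. Outside $J$, both $a_i$ and $\varphi_\iota(i-\iota)$ have supremum $o(\sqrt y)$ and sum $o(1)$. So \eqref{eq:holder} gives
\begin{equation}\label{eq:J}
\EE[\psi;I\notin J\mid\Pi']=o(q)
\end{equation}
uniformly in $\Pi'$. By Lemma \ref{lem:Pi}(ii), $V'-\EE V'=O_p(\eps^{-2})$. Fix any $\Pi'$ with $V'-\EE V'=O(\eps^{-2})$. Then $j_i\sim N$ uniformly on $J$, and $\lambda(V'-\EE V')=O(1)$. By Lemma \ref{lem:conn}(iii), the differences $b_i-\varphi_{N\sigma_2^2}(d_i)$ have supremum $o(R^{-1/2})$ on $J$. By \eqref{eq:b}, their $\ell^1$-norm on $J$ is then $o(1)$. By the local limit theorem for the Poisson law, the differences $a_i-\varphi_\iota(i-\iota)$ have supremum $o(\sqrt y)$ and $\ell^1$-norm $o(1)$. Replacing one factor at a time and applying \eqref{eq:holder}, we get
\[
\sum\nolimits_ia_ib_i=\sum\nolimits_i\varphi_\iota(i-\iota)\,\varphi_{N\sigma_2^2}(d_i)+o(1/\sigma)=\varphi_{\iota+N\sigma_2^2}(\Delta)+o(1/\sigma).
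\]
In the last step we replaced the sum of a unimodal function by its integral, at a cost of $O(\sqrt{y/R})=o(1/\sigma)$, and used $\lambda\to0$. Thus
\[
\EE[\psi\mid\Pi']/q=\varphi_{\iota+N\sigma_2^2}(\Delta)/\varphi_{\sigma^2}(0)+o_p(1).
\]
The left-hand side is bounded by \eqref{eq:bdd}. The main term on the right is a uniformly bounded and uniformly Lipschitz function of $\sqrt y\,\Delta$. By Lemma \ref{lem:Pi}(ii), $\Delta$ is asymptotically normal with variance $1/(2y)-\iota$ and asymptotically independent of $\Xi$. The two variances add up to $\sigma^2$. Hence, for every bounded continuous function $f$ of finitely many coordinates,
\begin{equation}\label{eq:Xi}
\EE[f(\Xi)\psi]/q\to\EE f(X,\xi_1,\xi_2,\ldots).
\end{equation}

\emph{Step 4: conclusion.}
In both cases $\EE\psi\sim q$. Together with \eqref{eq:K0}, \eqref{eq:mecke}, and $\EE[K\psi]=o(q)$, this proves (i). It also shows that the law of $G-H_1$ is within $o(1)$, in total variation, of the law of $\Pi$ reweighted by $\psi/q$. Now (iii) and the second claim of (ii) follow from \eqref{eq:bdd}, and (v) follows from $\psi/q\to1$ in $L^1$. Finally, $N-|H_1|$ corresponds to $V-\EE V=(V'-\EE V')+(I-\iota)$. So (iv) follows from \eqref{eq:J} and \eqref{eq:Xi}, and the first claim of (ii) follows from (iv) and (v).
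\end{proof}

\section{Cores and chords: proofs of Theorems \ref{thm:main} and \ref{thm:chords}}
Given $G-H_1$, and given that $H_1$ is the unique largest component, $H_1$ is uniform among the connected outerplanar graphs with its vertex set and number of edges. By Proposition \ref{prop:big}(ii), the following lemma therefore applies to it. The proof is in Section \ref{sec:aux}.

\begin{lem}\label{lem:typical}
Let $y$ be bounded, $\eps^2j\to\infty$, and $h=\lambda j+O(\eps\sqrt j)$. Let $H$ be a uniformly random connected outerplanar graph with $j$ vertices and $j+h$ edges.
\begin{enumerate}
\item The 2-core of $H$ has $(1+o_p(1))(1-T)j$ vertices.
\item Let $y\to0$. The number of chords of $H$ converges in distribution to $\Po(\chi)$ if $jy\to\chi<\infty$, and it is $(1+o_p(1))jy$ if $jy\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:chords}]
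Let $y$ solve \eqref{eq:saddle}. By Lemma \ref{lem:saddle} we have $y\to0$, $k\to\infty$, $\eps\sim(4k)^{-1/3}$, and $N\sim2s$. By the same lemma and Lemma \ref{lem:par}(iii),
\[
N=n-\frac1y+\frac{1-t}{y}=n-2k+\Big(\frac12+o(1)\Big)(4k)^{2/3}.
\]
So Proposition \ref{prop:big}(iv) is Theorem \ref{thm:main}(i), and $|H_1|=(1+o_p(1))N$.

By Proposition \ref{prop:big}(ii), $\ell(H_1)=(1+o_p(1))\eps^2N$, so whp $H_1$ is complex. By Lemmas \ref{lem:typical}(i) and \ref{lem:par}(iii), its 2-core has $(\sqrt3+o_p(1))\eps N$ vertices. By Proposition \ref{prop:big}(iii) and Lemma \ref{lem:Pi}(i), the other components contribute $O_p(1)$ to the excess and $O_p(1/\eps)$ to the core, and whp they have no chord. These contributions are negligible because $\eps^2N\to\infty$. This proves Theorem \ref{thm:main}(ii).

Theorem \ref{thm:chords} follows from Lemma \ref{lem:typical}(ii), since $Ny\sim s/k$. For its last assertion, \eqref{eq:k} gives $k\sim(1-\alpha)n$ if $m/n\to\alpha<1$, and $k=o(n)$ if $m/n\to1$.
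\end{proof}

\section{Dense graphs and enumeration: proofs of Theorems \ref{thm:dense} and \ref{thm:count}}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
(i) By Lemma \ref{lem:saddle}, the solutions of \eqref{eq:saddle} converge to the solution $y_0$ of $\lambda(y_0)=\alpha-1$. The weights $\mu(H)$ and their sum $\Lambda$ are continuous in $y$, so $\Pi_y\to\Pi_{y_0}$ in total variation. The claims now follow from Proposition \ref{prop:big}(v) and Lemma \ref{lem:typical}(i).

(ii) Put $r:=2n-m=o(n)$. View each block with a cycle as a dissected polygon, and write $|f|$ for the length of an inner face $f$. Every block $B$ has $2(|B|-1)-1-\sum_f(|f|-3)$ edges. So every graph in $\mathcal{A}(n,m)$ satisfies
\[
r=2\,\#\{\text{components}\}+\#\{\text{blocks}\}+\sum\nolimits_f(|f|-3).
\]
In particular, it has at most $r$ blocks and hence at least $n-2r$ chords. Its non-triangular inner faces have total length at most $4r$. So at least $n-6r$ chords separate two triangles.

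In a disconnected graph, delete such a chord and add an edge between two components. There are at least $(n-6r)(n-1)$ ways to do so, and the result lies in $\mathcal{A}(n,m)$. To undo the operation we choose a bridge, a face of length four, and one of its diagonals, which leaves at most $2r^2$ possibilities. So $G$ is disconnected with probability $O(r^2/n^2)$. If $G$ is connected, its core has $n_C+m-n\leq2n_C-3$ edges, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
If $y$ is bounded, \eqref{eq:count} follows from \eqref{eq:PE} and Proposition \ref{prop:big}(i). Let $y\to\infty$. By Lemma \ref{lem:saddle} and Theorem \ref{thm:dense}(ii), it suffices to estimate the number $c_{n,m}$ of connected graphs in $\mathcal{A}(n,m)$. Put $b:=m-n+1$. We apply Lagrange inversion first to $F=ze^{\Phi(F,y)}$, and then to $x=yg(u+x)$, where $x=W-u$. This gives
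\begin{equation}\label{eq:exact}
c_{n,m}=\frac{n!}{n^2}\,[u^{n-1}y^b]\,e^{n(u+W)/2}=\frac{n!}{2nb}\,[u^{n-1}x^{b-1}]\,e^{n(u+x/2)}g(u+x)^b.
\end{equation}

Suppose that $2n-m\to\infty$, so that $tn\to\infty$. Put $v:=w-t=yg(w)$, so that $v\sim t$. Let $(Y_1,Y_2)$ have the probability generating function
\[
e^{nt(u-1)+nv(x-1)/2}\big(g(tu+vx)/g(w)\big)^b.
\]
Then \eqref{eq:exact} becomes
\[
c_{n,m}=\frac{n!\,tv}{2nb\,\rho^ny^b}\,\PP[Y_1=n-1,\ Y_2=b-1].
\]
By \eqref{eq:tw} we have $\lambda tg'(w)/g(w)=1-t$, and by \eqref{eq:saddle} we have $b=\lambda n+O(1)$. Hence $\EE Y_1=n+O(1)$ and $\EE Y_2=b+O(1)$.

The vector $(Y_1+Y_2,Y_2)$ is a sum of $n+b$ independent terms. The variances of its coordinates are
\[
n(t+v/2)+\frac{bw}{(1-w)^2}\sim\frac{7tn}{2}\qquad\text{and}\qquad(1+o(1))\frac n2,
\]
and their covariance is $O(tn)$. The third absolute central moments of the terms add up to $O(tn)$ in the first coordinate and to $O(n)$ in the second. So Lyapunov's central limit theorem applies, with asymptotically independent coordinates. For $|\zeta|\leq w$ we have $|g(\zeta)|/g(w)\leq|\zeta/w|^2$. Hence on $[-\pi,\pi]^2$ the characteristic function has modulus at most
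\[
e^{-nt(1-\cos\theta_1)}\,\big|(t+ve^{i\theta_2})/w\big|^{2b}\leq e^{-c\,(tn\theta_1^2+n\theta_2^2)}.
\]
By Fourier inversion and dominated convergence, the probability above is $(1+o(1))/(\pi n\sqrt{7t})$. Thus
\[
c_{n,m}\sim\frac{t^{3/2}}{2\pi\sqrt7\,n^3}\,\rho^{-n}y^{-b}\,n!.
\]
This is \eqref{eq:count}, because $\Lambda\to0$, $N\sim n$, and $\sigma_1\sigma\sim\sqrt{7n/t}$ by Lemma \ref{lem:par}(iv).

Finally, let $m=2n-3-r$ with $r$ fixed. Write $g(u+x)^b=(u+x)^{2b}(1-u-x)^{-b}$ in \eqref{eq:exact}. Only the part of degree $r$ of $e^{n(u+x/2)}(1-u-x)^{-b}$ contributes. Coefficientwise, it is asymptotic to $n^r(2u+3x/2)^r/r!$. Each of its monomials is multiplied by a binomial coefficient $\binom{2b}{n-1-i}\sim2^{-r}\binom{m-1}{n-1}$, where $0\leq i\leq r$. This gives the second formula.
\end{proof}

\section{Proofs of auxiliary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:par}]
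The series $W(\cdot,y)$ inverts $x\mapsto x-yg(x)$ on the interval where $yg'(x)<1$. It converges at $(u,y)$ whenever $u+yg(x)\leq x$ for some $x\in(0,1)$. Its derivative $W_u=1/(1-yg'(W))$ increases to infinity at the radius of convergence. So $t\Phi_u(t,y)=1$ has a unique solution $t$, which is smooth in $y$, and $(t,y)$ is interior to the domain of convergence. Since $\Phi_u>1$, we have $t<1$. With $w=W(t,y)$, the equation says $W_u(t,y)=(2-t)/t$, which is \eqref{eq:tw}. Conversely, every solution of \eqref{eq:tw} has $yg'(w)<1$ and so arises in this way.

(i) We have $\Phi_y=g(W)W_u/2$ and $W_{uu}=yg''(W)W_u^3$. Hence $y\Phi_y(t,y)=\lambda$ and $\Sigma_{11}=1+t^2\Phi_{uu}(t,y)=\sigma_1^2$. The edge and the triangle make $\Sigma$ positive definite. Differentiating $t\Phi_u=1$ and $\lambda=y\Phi_y$ with respect to $\log y$ gives $y\lambda'=\Sigma_{22}-\Sigma_{12}^2/\Sigma_{11}>0$. The range of $\lambda$ follows from (iii) and (iv).

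(ii) The function $F(\cdot,y)$ on $[0,\rho]$ inverts $u\mapsto ue^{-\Phi(u,y)}$ on $[0,t]$. Hence $y\,\EE V=F(\rho,y)=t$, and
\[
y\sum\nolimits_H\mu(H)=\int_0^\rho F\,\frac{\mathrm{d}z}{z}=t-t\Phi(t,y)+\int_0^t\Phi\dd u=y\Lambda.
\]
In the last step we used $\int_0^tW\dd u=tw-\int_0^w(x-yg(x))\dd x$. Since $F_y=zF_z\Phi_y(F,y)$, we also have
\[
\sum\nolimits_H(\ell(H)+1)\mu(H)=\int_0^\rho F_y\,\frac{\mathrm{d}z}{z}=\int_0^t\Phi_y\dd u=\frac12\int_0^wg(x)\dd x.
\]
So $\EE L=-\kappa$.

(iii) With $a=1-t$ and $b=1-w$, the system \eqref{eq:tw} reads
\[
a-b=\frac{y(1-b)^2}{b},\qquad y\,(b^{-2}-1)=\frac{2a}{1+a}.
\]
The second equation gives $y/b^2\leq1+y$, so $a-b\to0$ by the first. The second then forces $a,b\to0$. Eliminating $y$ yields $a=b+2b^2+O(b^3)$, and so $y=2b^3(1+b+O(b^2))$. Therefore
\[
b=\eps-\tfrac13\eps^2+O(\eps^3),\qquad a=\eps+O(\eps^2),\qquad w-t=2\eps^2-\tfrac{10}{3}\eps^3+O(\eps^4).
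\]
Substituting these into the definitions gives the claims for $\lambda$, $\rho$, and $\kappa$. For $T$, use $-\log(e\rho)=\frac12(1-T)^2+O\left((1-T)^3\right)$.

(iv) As $yg'(w)<1$, we have $t<w\to0$. Eliminating $y$ gives $(w-t)(2-w)(2-t)=2w(1-w)(1-t)$. So $w=2t-3t^2+O(t^3)$ is analytic in $t$ near $0$. The same then holds for $\lambda=1-7t/2+O(t^2)$ and for $1/y=4t+O(t^2)$. In particular these expansions may be differentiated, and all claims follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Fix real numbers $\theta_1<1$ and $\theta_2$, and put $u=te^{\eps\theta_1}$ and $\tilde y=ye^{\theta_2}$. Then $1-u\sim(1-\theta_1)\eps$. For a large constant $D$, the number $x=u+D\eps^2$ satisfies $u+\tilde yg(x)\leq x$. Hence $W=W(u,\tilde y)$ converges and $u\leq W\leq x$. The Laplace transform of the first measure is therefore
\[
\eps^{-2}\,\frac{\tilde y}{2}\,g(W)\to\frac{e^{\theta_2}}{1-\theta_1}.
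\]
Cycles account for the part $\tilde yg(u)/2$ of $\Phi(u,\tilde y)$. So the Laplace transform of the second measure is
\[
\frac{\tilde y}{2y}\big(g(W)-g(u)\big)\sim\frac{e^{\theta_2}(W-u)}{2(1-u)^2}\to\frac{e^{2\theta_2}}{(1-\theta_1)^3}.
\]
Convergence of Laplace transforms near the origin gives weak convergence with all moments. The edge has weight $t\to1$. So the second-moment matrix of $(|B|-1,(\ell(B)+1)/\eps)$ under $p$ tends to $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$, which gives the last claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:saddle}]
Let $y_*$ be the largest solution of $t/y=n$, so that $y_*\sim1/n$. At $y_*$ we have $\lambda N-\kappa=-n/2+O\left(n^{2/3}\right)<m-n$. As $y\to\infty$, we have $\lambda N-\kappa\to n>m-n$. So there is a solution $y>y_*$.

Let $y$ be bounded. Since $N>0$, we have $y\geq c/n$, and so $\eps^{-2}=O\left(n^{2/3}\right)=o(s)$. By \eqref{eq:saddle} and Lemma \ref{lem:par}(iii),
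\[
s=\big(\lambda+\tfrac12\big)N+\frac{t}{2y}-\kappa=\big(\lambda+\tfrac12\big)N+O(\eps^{-2}).
\]
This proves (i).

If $y\to0$, then $m-n\leq\lambda n=o(n)$ and $N=2s+O(s\eps^2+\eps^{-2})\sim2s$. Put $k_0:=1/(2y)$ and $f(x):=x-2s\left((4x)^{-2/3}+(12x)^{-1}\right)$. Then $\eps=(4k_0)^{-1/3}$, and
\[
f(k)=n-m=\kappa-\lambda N=f(k_0)+O\big(k_0^{1/3}(1+sk_0^{-5/3})\big).
\]
The function $f$ is increasing, and $f'\geq c\,(1+sk_0^{-5/3})$ on $[k_0/2,2k_0]$. Hence $k=k_0+O(k_0^{1/3})$, which proves (ii). Claims (iii) and (iv) are immediate from \eqref{eq:saddle} and Lemma \ref{lem:par}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conn}]
(i) Lagrange inversion gives $[z^j]F=j^{-1}[u^{j-1}]e^{j\Phi(u,y)}$. We extract the coefficient of $y^{h+1}$ and use $\rho=te^{-\Phi(t,y)}$ to obtain the formula. The same computation with a separate marking variable for each type of block gives the second claim.

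(ii) The edges in $\mathcal{B}_j$ contribute an independent $\Po(jt)$ variable to the first coordinate of $S_j$. So this coordinate takes each value with probability at most $Cj^{-1/2}$, which proves the first bound.

Write $\|x\|$ for the distance from $x$ to $2\pi\mathbb{Z}$, and let $\theta\in[-\pi,\pi]^2$. The cycle of length $i+1$ has weight $yt^i/2$, which is at least $c\eps^3$ for $2\leq i\leq2+1/\eps$. Summing $\theta_2^2\leq2\|i\theta_1+\theta_2\|^2+2i^2\theta_1^2$ over these $i$ gives
\[
\eps^2\theta_2^2\leq C\Big(\theta_1^2+\eps^3\sum\nolimits_i\|i\theta_1+\theta_2\|^2\Big).
\]
Using only edges and cycles, we deduce that
\begin{equation}\label{eq:char}
\big|\EE e^{i\theta\cdot S_j}\big|=\exp\Big(-j\sum\nolimits_Bp(B)\big(1-\cos(\theta\cdot\bb(B))\big)\Big)\leq e^{-cj(\theta_1^2+\eps^2\theta_2^2)}.
\end{equation}
So $S_j$ takes each value with probability at most $C/(\eps j)$, and this holds for all real $j>0$. Now write $S_j$ as a sum of two independent copies of $S_{j/2}$. If $S_j=(j-1,h+1)$, then the second coordinate of one copy differs from its mean by at least $|d|/2$. This has probability at most $C\eps^2j/d^2$ by Chebyshev's inequality. Applying the pointwise bound to the other copy proves the second bound.

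(iii) Centre $S_j$ and divide its coordinates by $\sqrt j$ and $\eps\sqrt j$. By Lemmas \ref{lem:par} and \ref{lem:blocks}, the covariance matrix has a positive definite limit, and the third moments of the jump measure are $O(1/(\eps\sqrt j))=o(1)$. So the characteristic function converges pointwise to a Gaussian one, and \eqref{eq:char} dominates it. Fourier inversion gives the first formula. The second follows from (i) with $x=(-1,d)$, because $(\Sigma^{-1})_{22}=\sigma_2^{-2}$.

(iv) The first coordinate of $S_j$ is $\Po(jt)+U$, where $U$ comes from the blocks with a cycle. By Lemma \ref{lem:blocks}, $\eps U$ converges in distribution to a sum $U_x$ of $\Po(x)$ independent standard exponential variables. Also $\eps j(1-t)\to x$. The local limit theorem for $\Po(jt)$ and (i) give
\[
\eps^{-2}\mu(j)\to\frac{\EE\varphi_x(x-U_x)}{2x^2}=\frac{e^{-3x/2}}{2x^2\sqrt{2\pi x}}\Big(1+\sum_{b\geq1}\frac{x^b}{b!\,(b-1)!}\int_0^\infty u^{b-1}e^{-u^2/(2x)}\dd u\Big).
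\]
The integral equals $\frac12(2x)^{b/2}\Gamma(b/2)$, and the duplication formula for $\Gamma$ turns this expression into \eqref{eq:nu}. By (ii), it follows that $\nu(x)\leq Cx^{-5/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Pi}]
(i) The expected number of tree components is $(T-T^2/2)/y$, and their expected total order is $T/y$. Hence $\EE\,ex(\Pi)=(T-T^2/2)/y-\kappa=O(1)$ by Lemma \ref{lem:par}(iii).

Let $\omega_i$ be the sum of $T^iy^{\ell(H)}/|\Aut H|$ over connected outerplanar graphs $H$ with $i$ vertices and minimum degree at least two. There are $ij^{j-i-1}$ forests on $j$ vertices with $i$ prescribed roots. So the graphs of order $j$ whose 2-core has order $i\geq1$ have total $\mu$-weight
\begin{equation}\label{eq:borel}
\omega_i\cdot\frac ij\,\PP[\Po(jT)=j-i].
\end{equation}
As a function of $j$, the factor after $\omega_i$ is the law of the total progeny of a $\Po(T)$ branching process with $i$ ancestors. Its mean is $i/(1-T)$. The expected order of the 2-core of $\Pi$ is therefore
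\begin{equation}\label{eq:coremean}
\sum\nolimits_ii\omega_i=(1-T)(t-T)/y=O(1/\eps).
\end{equation}
Both \eqref{eq:borel} and \eqref{eq:coremean} hold for all bounded $y$.

By Lemma \ref{lem:blocks}, the expected number of chords in $\mathcal{B}_j$ is $O(jy)$, and this number is independent of the number of single edges in $\mathcal{B}_j$. By Lemma \ref{lem:conn}(i), the expected number of chords in components of order $j$ is thus at most $Cy^{-1}j^{-2}\cdot jy\cdot j^{-1/2}=Cj^{-3/2}$. For fixed $j$ it is $O(y)$, because a connected graph with a chord has $\ell\geq1$. Dominated convergence completes the proof of (i).

(ii) By Lemma \ref{lem:conn}(ii) and (iv), the intensity of the rescaled orders above a fixed $\delta>0$ converges to $\nu$, weakly and with its first moment. The smaller components contribute variance at most $C\sqrt\delta$ to $\eps^2V'$. Letting $\delta\to0$ proves the convergence of $\Xi$.

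The same variance bound shows that $\Xi$ is determined, up to $o_p(1)$, by the components with more than $1/\eps$ vertices. On the other hand, $\ell(\Pi')$ is $ex(\Pi)$ minus the number of trees in $\Pi'$. The number of trees with between $2$ and $1/\eps$ vertices is Poisson with mean $(1/2-1/e+o(1))/y$, and it is independent of the larger components. The number of larger trees has variance $o(1/y)$, and $\EE\,ex(\Pi)=O(1)$. This proves (ii).

(iii) By Cayley's formula and Lemma \ref{lem:par}(iii), $\mu(j,-1)\geq cy^{-1}j^{-5/2}$ for $j\leq\delta\eps^{-2}$. So the left-hand side is at least $cQ/y$, where
\[
Q:=\sum\nolimits_{j\leq\delta\eps^{-2}}j^{-5/2}\|j\theta_1-\theta_2\|^2.
\]
The terms $j=1,2$ give $\theta_2^2\leq CQ$. Consequently $\sum_{j\leq\delta\eps^{-2}}j^{-5/2}\|j\theta_1\|^2\leq CQ$. If $|\theta_1|\geq\pi\eps^2/\delta$, the terms $j\leq\pi/|\theta_1|$ give $|\theta_1|^{3/2}\leq CQ$. Otherwise $|\theta_1|^{3/2}/y\leq C$.

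(iv) As in (ii), the pair $\big(\eps^2(V_\delta-\EE V_\delta),\sqrt{2y}\,(L_\delta-\EE L_\delta)\big)$ converges to $X_\delta$ and an independent standard normal variable. By (iii), its characteristic function is at most $C\exp(-c(|\theta_1|^{3/2}+\theta_2^2))$ in modulus on the rescaled fundamental domain. Fourier inversion gives the density and the local limit theorem. Finally, the term $b=0$ of \eqref{eq:nu} is a multiple of $x^{-5/2}e^{-3x/2}$. So $X$ has an independent summand whose law is an exponential tilt of a spectrally positive $3/2$-stable law. That law has a positive density on $\mathbb{R}$, and hence $f_\infty>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:typical}]
(i) Fix $\zeta>0$, and note that $1-T\asymp\eps$. If $|i-(1-T)j|>\zeta\eps j$, then
\[
\PP[\Po(jT)=j-i]\leq Cj^{-1/2}e^{-c\eps^2j}.
\]
To see this, split the Poisson variable into two independent halves, and apply the Chernoff bound to one half and the pointwise bound to the other. By \eqref{eq:borel} and \eqref{eq:coremean}, the graphs of order $j$ whose 2-core has such an order $i\geq1$ have total weight at most $C\eps^{-1}j^{-3/2}e^{-c\eps^2j}$. By Lemma \ref{lem:conn}(iii), $\mu(j,h)\geq c\,\eps^{-4}j^{-3}$. The ratio is at most $C(\eps^2j)^{3/2}e^{-c\eps^2j}=o(1)$. Since $h\to\infty$, the 2-core of $H$ is not empty, and (i) follows.

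(ii) Let $Z$ be the number of blocks of $H$ that have a chord, and put $x=(j-1,h+1)$. By Lemma \ref{lem:conn}(i) and the Mecke formula for $\mathcal{B}_j$, the $r$-th factorial moment of $Z$ is
\[
j^r\sum_{B_1,\ldots,B_r}p(B_1)\cdots p(B_r)\,\frac{\PP[S_j=x-\bb(B_1)-\cdots-\bb(B_r)]}{\PP[S_j=x]},
\]
where the sum runs over blocks with a chord. By Lemma \ref{lem:conn}(iii), the ratio is uniformly bounded. It is $1+o(1)$ whenever all $\eps|B_i|$ and $\ell(B_i)$ are bounded, because $1/\eps=o(\sqrt j)$ and $1=o(\eps\sqrt j)$. By Lemma \ref{lem:blocks}, the factorial moment is therefore $(1+o(1))(jy)^r$. The method of moments if $jy\to\chi$, and Chebyshev's inequality if $jy\to\infty$, prove the claim for $Z$. In the same way, the number of chords exceeds $Z$ in expectation by at most $Cj\sum_Bp(B)(\ell(B)-1)=o(jy)$, where again $B$ runs over blocks with a chord. This completes the proof.
\end{proof}

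\section{Concluding remarks}
For the core and the excess we have determined the leading term, but not the law of the fluctuations. It would be interesting to find their joint limit law with $|H_1|$.

The proof of Proposition \ref{prop:big} uses outerplanarity only through the estimates of Section \ref{sec:estimates}. For planar graphs, Noy, Ravelomanana, and Ru\'e \cite{NRR} computed the limiting probability that $G(n,m)$ is planar in the critical window. Beyond the window we know of no limit law for the giant component of a sparse random planar graph. We expect an analogue of Theorem \ref{thm:main} there. Its proof would need a substitute for Lemma \ref{lem:conn}, since the giant component then has a dominant block.

\begin{thebibliography}{99}

\bibitem{AL} I.~Armend\'ariz and M.~Loulakis. Conditional distribution of heavy tailed random variables on large deviations of their sum. \emph{Stochastic Process. Appl.} 121 (2011).

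\bibitem{BGKN} M.~Bodirsky, O.~Gim\'enez, M.~Kang, and M.~Noy. Enumeration and limit laws for series-parallel graphs. \emph{European J. Combin.} 28 (2007), 2091--2105.

\bibitem{Bol} B.~Bollob\'as. The evolution of random graphs. \emph{Trans. Amer. Math. Soc.} 286 (1984).

\bibitem{CC} A.~Contat and N.~Curien. Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi. arXiv:2107.02116.

\bibitem{DDS} D.~Denisov, A.~B. Dieker, and V.~Shneer. Large deviations for random walks under subexponentiality: the big-jump domain. \emph{Ann. Probab.} 36 (2008).

\bibitem{ER} P.~Erd\H{o}s and A.~R\'enyi. On the evolution of random graphs. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960).

\bibitem{GN} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{GNR} O.~Gim\'enez, M.~Noy, and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42 (2013), 438--479.

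\bibitem{KL} M.~Kang and T.~{\L}uczak. Two critical periods in the evolution of random planar graphs. \emph{Trans. Amer. Math. Soc.} 364 (2012).

\bibitem{KM} M.~Kang and M.~Missethan. The giant component and 2-core in sparse random outerplanar graphs. \emph{AofA 2020}, LIPIcs 159, 18:1--18:16. arXiv:2004.13319.

\bibitem{KMS} M.~Kang, M.~Mo{\ss}hammer, and P.~Spr\"ussel. Phase transitions in graphs on orientable surfaces. \emph{Random Structures Algorithms} 56 (2020).

\bibitem{Luc} T.~{\L}uczak. Component behavior near the critical point of the random graph process. \emph{Random Structures Algorithms} 1 (1990).

\bibitem{LP} T.~{\L}uczak and B.~Pittel. Components of random forests. \emph{Combin. Probab. Comput.} 1 (1992).

\bibitem{MY} J.~Martin and D.~Yeo. Critical random forests. arXiv:1709.07514.

\bibitem{McD} C.~McDiarmid. Random graphs from a minor-closed class. \emph{Combin. Probab. Comput.} 18 (2009).

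\bibitem{NRR} M.~Noy, V.~Ravelomanana, and J.~Ru\'e. On the probability of planarity of a random graph near the critical point. \emph{Proc. Amer. Math. Soc.} 143 (2015).

\bibitem{PR} K.~Panagiotou and L.~Ramzews. Asymptotic enumeration of graph classes with many components. arXiv:1801.04559.

\bibitem{PSW} K.~Panagiotou, B.~Stufler, and K.~Weller. Scaling limits of random graphs from subcritical classes. \emph{Ann. Probab.} 44 (2016).

\end{thebibliography}

\end{document}
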